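\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tH}{\tilde{\mathbb{H}}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\al}{\alpha}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\tz}{\theta_{0}}
\newcommand{\tet}{\tilde{\theta}_{n}}
\newcommand{\aet}{\tilde{\alpha}_{n}}
\newcommand{\bet}{\tilde{\beta}_{n}}
\newcommand{\sumj}{\sum_{j=1}^{n}}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\cip}{\xrightarrow{\mathbb{P}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
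\DeclareMathOperator{\diag}{diag}

\title[Least squares and the data driven time scale]
{A least-squares proof of asymptotic normality\\ for diffusions with unknown time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eguchi and Masuda on the joint asymptotic normality of the estimators of the parameters and the unknown sampling stepsize of an ergodic diffusion. Up to a negligible error, these estimators solve the normal equations of one weighted regression with isotropic noise. A single linearization then gives both rates and the joint limit law, without computing the Hessian of the quasi-likelihood. The argument needs less smoothness and also covers the stepwise estimator. We show by example that invertibility of the drift information matrix, which the original statement lists as a conclusion, has to be assumed.
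\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an ergodic diffusion in $\R^{d}$ solving
\begin{equation}
dX_{t}=\sqrt{\tau}\,a(X_{t},\al)dw_{t}+\tau b(X_{t},\theta)dt,\qquad \theta=(\al,\beta),
\label{sde}
\end{equation}
where $w$ is a standard Wiener process in $\R^{d}$. The process is recorded at the times $t_{j}=jh_{0}$, $j=0,\dots,n$. Neither the constant $\tau>0$ nor the stepsize $h_{0}=h_{0,n}$ is known, and their product $h:=\tau h_{0}$ satisfies
\begin{equation}
nh\to\infty,\qquad nh^{2}\to0.
\label{design}
\end{equation}

For known $h$, the Gaussian quasi-likelihood yields efficient estimators of $\al$ and $\beta$ at the rates $\sqrt{n}$ and $\sqrt{nh}$; see \cite{Gob02}, \cite{Kes97}, \cite{UchYos12} and \cite{Yos11}. Eguchi and Masuda \cite{EguMas} substituted an explicit statistic for $h$ in this quasi-likelihood. Their main result, \cite[Theorem 2.7]{EguMas}, is the joint asymptotic normality of the resulting estimators of $h$, $\al$ and $\beta$. The more recent general theories in \cite{Ngu26} and \cite{Sor24} take $h$ as known and keep the drift and diffusion parameters separate, so they do not contain this result. We know of no proof other than the original one.

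That proof expands the profiled score, finds its covariance from Wishart moments, and establishes the convergence of the three blocks of the Hessian. It then expands the estimator of $h$ and, after computing further cross moments, applies a central limit theorem for a second time.

\medskip

Our aim is to replace these steps by one. We regard the pair $(h^{-1}(\D_{j}X)^{\otimes2},\,h^{-1/2}\D_{j}X)$ as the response in a regression, and measure residuals in the Fisher inner product of the Gaussian family. This has three consequences.
\begin{itemize}
\item The formula for the estimator of $h$ and the first-order conditions for $\al$ and $\beta$ all say that the residual is (nearly) orthogonal to a tangent vector. We linearize the residual only, and not the weights.
\item The drift enters the regression function with a factor $\sqrt{h}$. This factor produces the two rates and makes the presence of $\al$ in the drift harmless.
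\item The leading part of the noise is isotropic. Hence one Gram matrix is both the coefficient matrix of the linearized equations and the covariance matrix of their right-hand side.
\end{itemize}

The underlying ideas are classical. The least-squares view of covariance estimation is found in Anderson \cite{And73}, Browne \cite{Bro74} and Pukelsheim \cite{Puk76}. For $d=1$ our weights are those of the efficient quadratic estimating functions of Bibby and S{\o}rensen; see \cite[Section 4]{Sor24}. Using equicontinuity instead of differentiating an estimating function is standard \cite[Section 5.3]{van98}, as is the control of random fields by Sobolev embedding \cite{Yos11}. Our consistency argument is a condensed form of the one in \cite{EguMas}. Also, \cite[Remark 2.10]{EguMas} observes that the limit covariance is an inverse information matrix for $(\theta,h)$, although the proof there does not use this. What we add is the reduction of the whole theorem to one system of normal equations. Beyond It\^{o} calculus, we use only the three textbook results stated in Section \ref{sec:pre}.

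\medskip

Section \ref{sec:main} gives the assumptions and the theorems, together with a necessary correction to the original statement. Section \ref{sec:proofs} contains the proofs.

\medskip

We use the following notation. Put $\D_{j}X:=X_{t_{j}}-X_{t_{j-1}}$ and $f_{j-1}(\theta):=f(X_{t_{j-1}},\theta)$. For a matrix $A$, we write $A^{\otimes2}:=AA^{\top}$, $|A|$ for the determinant and $\|A\|$ for the Euclidean norm. The norm of $L^{q}(\mathbb{P})$ is $\|\cdot\|_{q}$. The empirical distribution of $X_{t_{0}},\dots,X_{t_{n-1}}$ is $\pi_{n}$, and $\mu(f):=\int f(x,\theta)\mu(dx)$ for a measure $\mu$. Constants $C$ may vary from line to line, and $\lesssim$ means inequality up to such a constant.

\section{Gaussian quasi-likelihood with unknown stepsize}\label{sec:main}

\subsection{Setup}

The parameter space is $\Theta=\Theta_{\al}\times\Theta_{\beta}$, where $\Theta_{\al}\subset\R^{p_{\al}}$ and $\Theta_{\beta}\subset\R^{p_{\beta}}$ are bounded convex domains, and $p:=p_{\al}+p_{\beta}$. The data come from \eqref{sde} with $\tz=(\al_{0},\beta_{0})\in\Theta$ and with $X_{0}$ independent of $w$. We assume \eqref{design} throughout. Put $S:=a^{\otimes2}$, and let $\rho(x):=(1+\|x\|)^{C_{0}}$ for a constant $C_{0}\ge0$.

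\begin{ass}[Smoothness]\label{A1}
The functions $a$ and $b$ are globally Lipschitz in $x$, of class $\mathcal{C}^{2}$ on $\R^{d}\times\Theta$, and continuous in $\theta\in\overline{\Theta}$. These functions, their partial derivatives of total order at most two, and $S^{-1}$ are bounded by $C\rho(x)$.
\end{ass}

\begin{ass}[Stability]\label{A2}
There is a probability measure $\pi$ such that $T^{-1}\int_{0}^{T}g(X_{t})dt\cip\pi(g)$ as $T\to\infty$ for each $g\in L^{1}(\pi)$. If $C_{0}>0$, then also $\sup_{t}\|X_{t}\|_{q}<\infty$ for all $q\ge1$.
\end{ass}

\begin{ass}[Identifiability]\label{A3}
Let $(\al,\beta)\in\overline{\Theta}$.
\begin{itemize}
\item[(i)] If $x\mapsto\tr\{S^{-1}(x,\al)S(x,\al_{0})\}$ is constant on the support of $\pi$, then $\al=\al_{0}$.
\item[(ii)] The functions $b(\cdot,\al_{0},\beta)$ and $b(\cdot,\tz)$ agree $\pi$-a.e.\ only when $\beta=\beta_{0}$.
\end{itemize}
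\end{ass}

These conditions follow from Assumptions 2.1--2.3 of \cite{EguMas}, which ask for mixed derivatives up to order two in $x$ and three in $\theta$. As there, no moment of $X$ is needed when $C_{0}=0$.

\subsection{Joint estimation}

Let
\[
\hat{h}_{n}(\al):=\frac{1}{nd}\sumj(\D_{j}X)^{\top}S_{j-1}^{-1}(\al)\D_{j}X .
\]
Up to an additive constant, the modified quasi-likelihood of \cite{EguMas} is $\tH_{n}(\theta):=\tH_{1,n}(\al)+\tH_{2,n}(\theta)$, where
\begin{align*}
\tH_{1,n}(\al)&:=-\frac12\sumj\log|S_{j-1}(\al)|-\frac{nd}{2}\log\hat{h}_{n}(\al),\\
\tH_{2,n}(\theta)&:=\sumj(b^{\top}S^{-1})_{j-1}(\theta)\,\D_{j}X-\frac{\hat{h}_{n}(\al)}{2}\sumj(b^{\top}S^{-1}b)_{j-1}(\theta).
\end{align*}
Let $\tet=(\aet,\bet)$ be any measurable maximizer of $\tH_{n}$ over $\overline{\Theta}$, and put $\tilde{h}:=\hat{h}_{n}(\aet)$.

With all integrands evaluated at $\tz$, define a vector $K$ and matrices $\tG_{1,0}$, $\tG_{2,0}$ by
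\begin{align*}
K_{k}&:=\frac1d\,\pi\big(\tr(S^{-1}\p_{\al_{k}}S)\big),\\
(\tG_{1,0})_{kl}&:=\frac12\,\pi\big(\tr\{S^{-1}(\p_{\al_{k}}S)S^{-1}(\p_{\al_{l}}S)\}\big)-\frac d2K_{k}K_{l},\\
(\tG_{2,0})_{kl}&:=\pi\big((\p_{\beta_{k}}b)^{\top}S^{-1}\p_{\beta_{l}}b\big).
\end{align*}
Replacing $(\pi,\tz)$ by $(\pi_{n},\tet)$ throughout these formulas defines $\tilde{K}_{n}$, $\tG_{1,n}$ and $\tG_{2,n}$.

\begin{thm}\label{thm:joint}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold.
\begin{enumerate}
\item We have $(\tet,\tilde{K}_{n},\tG_{1,n},\tG_{2,n})\cip(\tz,K,\tG_{1,0},\tG_{2,0})$.
\item The matrix $\tG_{1,0}$ is positive definite provided that
\begin{equation}
x\mapsto\sum_{k=1}^{p_{\al}}c_{k}\tr(S^{-1}\p_{\al_{k}}S)(x,\al_{0})\ \text{ is non-constant on the support of $\pi$ for each $c\ne0$.}
\label{nondeg}
\end{equation}
The matrix $\tG_{2,0}$ is positive definite if and only if the functions $\p_{\beta_{k}}b(\cdot,\tz)$, $k\le p_{\beta}$, are linearly independent in $L^{2}(\pi)$.
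\item Whenever $\tG_{1,0}$ and $\tG_{2,0}$ are invertible,
\begin{equation}
\bigg(\sqrt{n}\bigg(\frac{\tilde{h}}{\tau h_{0}}-1\bigg),\ \sqrt{n}(\aet-\al_{0}),\ \sqrt{n\tilde{h}}\,(\bet-\beta_{0})\bigg)\cil N_{1+p}\big(0,\Sigma(\tz)\big),
\label{AN}
\end{equation}
where
\[
\Sigma(\tz):=\begin{pmatrix}
2/d+K^{\top}\tG_{1,0}^{-1}K&-K^{\top}\tG_{1,0}^{-1}&0\\
-\tG_{1,0}^{-1}K&\tG_{1,0}^{-1}&0\\
0&0&\tG_{2,0}^{-1}
\end{pmatrix}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:correction}
Condition \eqref{nondeg} is the second half of Assumption 2.3(i) of \cite{EguMas}, in the form in which it is used there. The original theorem also asserts that its assumptions make $\tG_{2,0}$ positive definite. This is not so. Take $d=\tau=1$, $X_{0}=0$, $\Theta=(-1,1)^{2}$, $\tz=(0,0)$ and
\[
a(x,\al)=\exp(\al\sin x),\qquad b(x,\theta)=-x+\beta^{3}.
\]
Then $X$ is an Ornstein--Uhlenbeck process and all the assumptions of \cite{EguMas} hold with $C_{0}=1$, but $\tG_{2,0}=0$. The rate in \eqref{AN} fails too: Theorem \ref{thm:joint}, applied with $\beta^{3}$ as the parameter, gives $\sqrt{nh}\,\bet^{3}\cil N(0,1)$.

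Thus the proviso in (3) cannot be removed. It costs no generality, because $\Sigma(\tz)$ is undefined without it. \qed
\end{rem}

\subsection{Stepwise estimation}

Let $\aet'$ maximize $\tH_{1,n}$ over $\overline{\Theta}_{\al}$, let $\bet'$ maximize $\tH_{2,n}(\aet',\cdot)$ over $\overline{\Theta}_{\beta}$, and put $\tilde{h}':=\hat{h}_{n}(\aet')$. The same proof gives \cite[Theorem 2.12]{EguMas}, with the same correction.

\begin{thm}\label{thm:step}
Theorem \ref{thm:joint} remains true with $(\tilde{h}',\aet',\bet')$ in place of $(\tilde{h},\aet,\bet)$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:pre}

Passing to the process $(X_{t/\tau})$ changes neither the data nor $\pi$. We may therefore suppose that $\tau=1$ and $t_{j}=jh$, and also that $h\le1$. Let $\E_{j}$ denote conditional expectation given $\mathcal{F}_{j}:=\sigma(X_{0},w_{s};\,s\le t_{j})$. We use the following classical results.

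\begin{itemize}
\item \emph{Burkholder's inequalities} (\cite[Theorem 3.3.28]{KarShr91} and \cite[Theorem 2.10]{HalHey80}, combined with Minkowski's inequality). For $q\ge2$ and progressively measurable $H$, we have $\|\int_{s}^{t}H\,dw\|_{q}\lesssim\sqrt{t-s}\,\sup_{u}\|H_{u}\|_{q}$. For $\mathcal{F}_{j}$-measurable $\zeta_{j}$,
\begin{equation}
\bigg\|\frac{1}{\sqrt n}\sumj\zeta_{j}\bigg\|_{q}\lesssim\max_{j}\|\zeta_{j}\|_{q}+\sqrt{n}\max_{j}\|\E_{j-1}\zeta_{j}\|_{q}.
\label{burk}
\end{equation}
\item \emph{Morrey's inequality} (\cite[Theorem 4.12]{AdaFou03}). On the bounded convex domain $\Theta\subset\R^{p}$, the supremum norm and the $\frac12$-H\"older constant of a $\mathcal{C}^{1}$ function $G$ are at most $C\{\int_{\Theta}(\|G\|^{2p}+\|\p_{\theta}G\|^{2p})d\theta\}^{1/(2p)}$.
\item \emph{The martingale central limit theorem} (\cite[Theorem 35.12]{Bil95}). If a real martingale difference array $(\zeta_{j})$ has bounded fourth moments and $n^{-1}\sum_{j}\E_{j-1}\zeta_{j}^{2}\cip\sigma^{2}$ for a constant $\sigma^{2}>0$, then $n^{-1/2}\sum_{j}\zeta_{j}\cil N(0,\sigma^{2})$.
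\end{itemize}

Whether or not $C_{0}=0$, we have $\sup_{t}\|\rho(X_{t})\|_{q}<\infty$ for all $q$. Hence $\pi_{n}(\rho^{q})=O_{p}(1)$. Applying Assumption \ref{A2} to $\rho^{q}\wedge N$, taking expectations and letting $N\to\infty$, we also get $\pi(\rho^{q})<\infty$.

Call $f\in\mathcal{C}^{1}(\R^{d}\times\Theta)$ \emph{regular} if $f$, $\p_{x}f$ and $\p_{\theta}f$ are bounded by $C\rho(x)^{C}$. Sums and products of regular functions are regular, and so are $a$, $b$, $S$, $S^{-1}$, $\log|S|$, $\p_{\al}S$ and $\p_{\theta}b$. A regular function extends to $\R^{d}\times\overline{\Theta}$ and satisfies
\begin{equation}
\|f(x,\theta)-f(x',\theta')\|\lesssim\{\rho(x)+\rho(x')\}^{C}(\|x-x'\|+\|\theta-\theta'\|).
\label{lip}
\end{equation}
Write $O_{L}(\epsilon)$ for a random variable whose $L^{q}$-norm is at most $C_{q}\epsilon$ for every $q$, uniformly in $n$, $j$ and $t\in[t_{j-1},t_{j}]$. Burkholder's inequality gives $X_{t}-X_{t_{j-1}}=O_{L}(\sqrt h)$. By \eqref{lip}, for regular $f$,
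\begin{equation}
f(X_{t},\theta)-f_{j-1}(\theta)=O_{L}(\sqrt h).
\label{incr}
\end{equation}

We now set up the regression. Its response, regression function and noise are
\[
Y_{j}:=\bigg(\frac{(\D_{j}X)^{\otimes2}}{h},\ \frac{\D_{j}X}{\sqrt h}\bigg),\qquad
m:=\big(S,\ \sqrt h\,b\big),\qquad
\xi_{j}:=Y_{j}-m_{j-1}(\tz).
\]
They take values in the space of pairs $(A,y)$ of a symmetric matrix and a vector. At each $(x,\theta)$ we give this space the inner product
\[
\ip{(A,y)}{(A',y')}:=\frac12\tr(S^{-1}AS^{-1}A')+y^{\top}S^{-1}y'.
\]
The notation $\ip{\cdot}{\cdot}_{j,\theta}$ means that $S$, and any function inside the brackets, is evaluated at $(X_{t_{j-1}},\theta)$. With $z_{j}:=h^{-1/2}\D_{j}w\sim N_{d}(0,I_{d})$, put
\[
\xi_{j}^{\circ}:=\big(\{a_{j-1}(\al_{0})z_{j}\}^{\otimes2}-S_{j-1}(\al_{0}),\ a_{j-1}(\al_{0})z_{j}\big).
\]
Clearly $\xi_{j}^{\circ}=O_{L}(1)$ and $\E_{j-1}\xi_{j}^{\circ}=0$.

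\begin{lem}\label{lem:noise}
We have $\xi_{j}=\xi_{j}^{\circ}+O_{L}(\sqrt h)$ and $\E_{j-1}\xi_{j}=O_{L}(h)$. For any $\mathcal{F}_{j-1}$-measurable $v=(A,y)$,
\begin{equation}
\E_{j-1}\ip{v}{\xi_{j}^{\circ}}_{j,\tz}^{2}=\ip{v}{v}_{j,\tz}.
\label{iso}
\end{equation}
\end{lem}

\begin{proof}
Write $a$, $b$, $S$ for the values at $(X_{t_{j-1}},\tz)$, and let $M:=\int_{t_{j-1}}^{t_{j}}a(X_{t},\al_{0})dw_{t}$. By \eqref{incr}, we have $M=\sqrt h\,az_{j}+O_{L}(h)$ and $\D_{j}X=M+hb+O_{L}(h^{3/2})$. Therefore
\[
\xi_{j}=\big(h^{-1}M^{\otimes2}-S+Mb^{\top}+bM^{\top},\ h^{-1/2}M\big)+O_{L}(h),
\]
which gives the first claim. Since $S(\cdot,\al_{0})$ has two derivatives bounded by $C\rho^{C}$, It\^{o}'s formula gives $\E_{j-1}S(X_{t},\al_{0})=S+O_{L}(h)$. Integrating over $t$, we get $\E_{j-1}M^{\otimes2}=hS+O_{L}(h^{2})$. As $\E_{j-1}M=0$, the second claim follows.

Finally, with $Q:=a^{-1}A(a^{-1})^{\top}$,
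\[
\ip{v}{\xi_{j}^{\circ}}_{j,\tz}=\tfrac12(z_{j}^{\top}Qz_{j}-\tr Q)+(a^{-1}y)^{\top}z_{j}.
\]
One term is even in $z_{j}$ and the other is odd, so they are conditionally uncorrelated. Their conditional variances are $\frac12\tr(Q^{2})$, as one sees by diagonalizing $Q$, and $\|a^{-1}y\|^{2}$. The sum is $\ip{v}{v}_{j,\tz}$.
\end{proof}

Put $S_{*}:=S(\cdot,\al_{0})$ and $b_{*}:=b(\cdot,\tz)$. The next lemma will be applied coordinatewise.

\begin{lem}\label{lem:sums}
Let $f$ be regular and real-valued. Then, uniformly in $\theta\in\overline{\Theta}$,
\begin{equation}
\pi_{n}(f)\cip\pi(f),\qquad
\frac{1}{nh}\sumj f_{j-1}(\theta)(\D_{j}X)^{\otimes2}\cip\pi(fS_{*}),\qquad
\frac{1}{nh}\sumj f_{j-1}(\theta)\D_{j}X\cip\pi(fb_{*}).
\label{lln}
\end{equation}
Moreover, for any $\overline{\Theta}$-valued random sequence $\theta_{n}\cip\tz$,
\begin{equation}
\frac{1}{\sqrt n}\sumj f_{j-1}(\theta_{n})\xi_{j}=\frac{1}{\sqrt n}\sumj f_{j-1}(\tz)\xi_{j}^{\circ}+o_{p}(1).
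\label{freeze}
\end{equation}
\end{lem}

\begin{proof}
For fixed $\theta$, \eqref{incr} and Assumption \ref{A2} give $\pi_{n}(f)=(nh)^{-1}\int_{0}^{nh}f(X_{t},\theta)dt+O_{L}(\sqrt h)\cip\pi(f)$. By \eqref{lip}, $\pi_{n}(f)-\pi(f)$ is Lipschitz in $\theta$ with constant $O_{p}(1)$. The convergence is therefore uniform on the compact set $\overline{\Theta}$.

Let $G_{n}(\theta):=n^{-1/2}\sum_{j}f_{j-1}(\theta)\xi_{j}$. By \eqref{burk} and Lemma \ref{lem:noise}, the $L^{2p}$-norms of $G_{n}(\theta)$ and $\p_{\theta}G_{n}(\theta)$ are $\lesssim1+\sqrt n\,h\lesssim1$, uniformly in $\theta$. By Fubini's theorem and Morrey's inequality, the supremum norm and the H\"older constant of $G_{n}$ are $O_{p}(1)$.

The last two averages in \eqref{lln} differ from $\pi_{n}(fS_{*})$ and $\pi_{n}(fb_{*})$ by the two components of $G_{n}$, divided by $\sqrt n$ and $\sqrt{nh}$ respectively. This proves \eqref{lln}. The H\"older bound gives $G_{n}(\theta_{n})=G_{n}(\tz)+o_{p}(1)$. By \eqref{burk} with $\zeta_{j}=f_{j-1}(\tz)(\xi_{j}-\xi_{j}^{\circ})$, replacing $\xi_{j}$ by $\xi_{j}^{\circ}$ in $G_{n}(\tz)$ costs $O_{L}(\sqrt h+\sqrt n\,h)$. This proves \eqref{freeze}.
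\end{proof}

\subsection{Proof of Theorem \ref{thm:joint}}

\subsubsection{Consistency}\label{sec:cons}

By \eqref{lln}, $r_{n}(\al):=\hat{h}_{n}(\al)/h$ converges uniformly in probability to $r(\al):=\pi(\tr(S^{-1}S_{*}))/d$. This function is continuous and positive on $\overline{\Theta}_{\al}$, and $r(\al_{0})=1$. Again by \eqref{lln}, uniformly on $\overline{\Theta}$,
\begin{align*}
\frac1n\tH_{1,n}(\al)+\frac d2\log h&\cip\Y_{1}(\al):=-\frac12\pi(\log|S|)-\frac d2\log r(\al),\\
\frac{1}{nh}\tH_{2,n}(\theta)&\cip\Y_{2}(\theta):=\pi(b^{\top}S^{-1}b_{*})-\frac{r(\al)}{2}\pi(b^{\top}S^{-1}b),
\end{align*}
and both limits are continuous. The gradient $(nh)^{-1}\p_{\al}\tH_{2,n}$ is likewise a sum of products of averages of the kinds in \eqref{lln}, so
\begin{equation}
\sup_{\theta}\big(|\tH_{2,n}(\theta)|+\|\p_{\al}\tH_{2,n}(\theta)\|\big)=O_{p}(nh)=o_{p}(\sqrt n).
\label{small}
\end{equation}

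Let $\lambda_{1}(x),\dots,\lambda_{d}(x)>0$ be the eigenvalues of $S^{-1}(x,\al)S_{*}(x)/r(\al)$. Since $\pi(\sum_{i}\lambda_{i})=d$,
\[
\Y_{1}(\al_{0})-\Y_{1}(\al)=\frac12\,\pi\bigg(\sum_{i=1}^{d}(\lambda_{i}-1-\log\lambda_{i})\bigg)\ge0 .
\]
Equality forces all $\lambda_{i}$ to equal $1$ on the support of $\pi$, and then $\al=\al_{0}$ by Assumption \ref{A3}(i). Also,
\[
\Y_{2}(\tz)-\Y_{2}(\al_{0},\beta)=\frac12\,\pi\big(\|S_{*}^{-1/2}\{b(\cdot,\al_{0},\beta)-b_{*}\}\|^{2}\big),
\]
which is positive for $\beta\ne\beta_{0}$ by Assumption \ref{A3}(ii).

The definition of $\tet$ and \eqref{small} give
\begin{equation}
\tH_{1,n}(\aet)\ge\tH_{1,n}(\al_{0})-o_{p}(n),\qquad \tH_{2,n}(\aet,\bet)\ge\tH_{2,n}(\aet,\beta_{0}).
\label{max}
\end{equation}
The first inequality yields $\Y_{1}(\aet)\ge\Y_{1}(\al_{0})-o_{p}(1)$, so $\aet\cip\al_{0}$ by compactness. The second and the uniform continuity of $\Y_{2}$ then yield $\Y_{2}(\al_{0},\bet)\ge\Y_{2}(\tz)-o_{p}(1)$, so $\bet\cip\beta_{0}$. The rest of part (1) follows from the first convergence in \eqref{lln}.

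\subsubsection{The Gram matrix}

Define the tangent vectors
\[
e_{0}:=(S,0),\qquad e_{k}:=(\p_{\theta_{k}}S,0)\quad(1\le k\le p_{\al}),\qquad e_{k}:=(0,\p_{\theta_{k}}b)\quad(p_{\al}<k\le p),
\]
and let $\I:=\big(\pi(\ip{e_{k}}{e_{l}})\big)_{k,l=0}^{p}$, evaluated at $\tz$. Reading off the entries, we find
\[
\I=\begin{pmatrix}
\frac d2&\frac d2K^{\top}&0\\[2pt]
\frac d2K&\tG_{1,0}+\frac d2KK^{\top}&0\\[2pt]
0&0&\tG_{2,0}
\end{pmatrix}
=L^{\top}\diag\Big(\frac d2,\tG_{1,0},\tG_{2,0}\Big)L,\qquad
L:=\begin{pmatrix}1&K^{\top}&0\\0&I_{p_{\al}}&0\\0&0&I_{p_{\beta}}\end{pmatrix}.
\]
Inverting $L$ amounts to changing the sign of $K$. Hence $\I^{-1}=\Sigma(\tz)$ under the hypothesis of part (3).

For $c\in\R^{p_{\al}}$, the factorization gives $c^{\top}\tG_{1,0}c=\pi(\ip{v}{v})\ge0$, where $v=\sum_{k=1}^{p_{\al}}c_{k}e_{k}-(K^{\top}c)e_{0}$. If this is zero, then $v=0$ on the support of $\pi$, so the function in \eqref{nondeg} equals the constant $dK^{\top}c$ there. This proves the first assertion of part (2). The second is immediate from the definition of $\tG_{2,0}$.

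\subsubsection{Asymptotic normality}\label{sec:an}

\emph{Normal equations.} For $0\le k\le p$, put
\[
W_{k}(\theta):=\sumj\ip{e_{k}}{Y_{j}-r_{n}(\al)m}_{j,\theta}.
\]
With the summands evaluated at $(X_{t_{j-1}},\theta)$, we have the exact identities
\begin{align*}
W_{0}&=\frac{1}{2h}\sumj\big\{(\D_{j}X)^{\top}S^{-1}\D_{j}X-d\,\hat{h}_{n}\big\}=0,\\
W_{k}&=\frac{1}{2h}\sumj\big\{(\D_{j}X)^{\top}S^{-1}(\p_{\theta_{k}}S)S^{-1}\D_{j}X-\hat{h}_{n}\tr(S^{-1}\p_{\theta_{k}}S)\big\}
=r_{n}\,\p_{\theta_{k}}\tH_{1,n}&&(1\le k\le p_{\al}),\\
W_{k}&=\frac{1}{\sqrt h}\sumj(\p_{\theta_{k}}b)^{\top}S^{-1}(\D_{j}X-\hat{h}_{n}b)=\frac{1}{\sqrt h}\,\p_{\theta_{k}}\tH_{2,n}&&(p_{\al}<k\le p).
\end{align*}
We may work on the event $\{\tet\in\Theta\}$, whose probability tends to one. At $\tet$ we then have $\p_{\beta}\tH_{2,n}=0$ and $\p_{\al}\tH_{1,n}=-\p_{\al}\tH_{2,n}$. Also $\tilde r:=r_{n}(\aet)=\tilde h/h\cip1$. By \eqref{small},
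\begin{equation}
W_{k}(\tet)=o_{p}(\sqrt n),\qquad 0\le k\le p.
\label{normal}
\end{equation}

\medskip\noindent
\emph{Linearization.} Let
\[
u=(u_{0},\dots,u_{p}):=\big(\sqrt n(\tilde r-1),\ \sqrt n(\aet-\al_{0}),\ \sqrt{nh}(\bet-\beta_{0})\big).
\]
Taylor's formula at $\tet$ gives
\begin{align*}
\sqrt n\{\tilde r\,m(x,\tet)-m(x,\tz)\}
&=u_{0}\,m(x,\tet)+\big(\sqrt n\{S(x,\aet)-S_{*}(x)\},\ \sqrt{nh}\{b(x,\tet)-b_{*}(x)\}\big)\\
&=\sum_{l=0}^{p}u_{l}\,e_{l}(x,\tet)+R(x).
\end{align*}
Here $R$ consists of the term $\sqrt h\,\big(0,\ u_{0}b+\sum_{l=1}^{p_{\al}}u_{l}\p_{\theta_{l}}b\big)$ and two second-order remainders, which are bounded by $C\rho^{C}\sqrt n\|\aet-\al_{0}\|^{2}$ and $C\rho^{C}\sqrt{nh}\|\tet-\tz\|^{2}$. Thus
\begin{equation}
\|R(x)\|\lesssim\rho(x)^{C}\big(\sqrt h+\|\tet-\tz\|\big)\|u\|.
\label{rem}
\end{equation}
Since $Y_{j}=m_{j-1}(\tz)+\xi_{j}$, we obtain
\[
\frac{W_{k}(\tet)}{\sqrt n}
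=\frac{1}{\sqrt n}\sumj\ip{e_{k}}{\xi_{j}}_{j,\tet}
-\sum_{l=0}^{p}\bigg(\frac1n\sumj\ip{e_{k}}{e_{l}}_{j,\tet}\bigg)u_{l}
-\frac1n\sumj\ip{e_{k}}{R}_{j,\tet}.
\]
The linear form $\ip{e_{k}}{\cdot}$ has regular coefficients. By \eqref{freeze}, the first term on the right is therefore $Z_{n,k}+o_{p}(1)$, where
\[
Z_{n,k}:=\frac{1}{\sqrt n}\sumj\ip{e_{k}}{\xi_{j}^{\circ}}_{j,\tz}.
\]
The average in parentheses is $\I_{kl}+o_{p}(1)$ by \eqref{lln}. The last term is $o_{p}(1)\|u\|$ by \eqref{rem}. So \eqref{normal} becomes
\[
\I u=Z_{n}+o_{p}(1)(1+\|u\|).
\]

\medskip\noindent
\emph{The limit law.} Under the hypothesis of part (3), the Gram matrix $\I$ is positive definite. Take $c\in\R^{1+p}\setminus\{0\}$ and put $v:=\sum_{k=0}^{p}c_{k}e_{k}$. The martingale differences $\ip{v}{\xi_{j}^{\circ}}_{j,\tz}$ have bounded fourth moments. By \eqref{iso} and \eqref{lln}, the average of their conditional variances is $\pi_{n}(\ip{v}{v})\cip c^{\top}\I c$. The martingale central limit theorem and the Cram\'er--Wold device give $Z_{n}\cil N_{1+p}(0,\I)$.

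The last display now shows first that $u=O_{p}(1)$, and then that
\[
u=\I^{-1}Z_{n}+o_{p}(1)\cil N_{1+p}(0,\I^{-1})=N_{1+p}\big(0,\Sigma(\tz)\big).
\]
As $\tilde h/h\cip1$, we may replace $\sqrt{nh}$ by $\sqrt{n\tilde h}$ in the last block of $u$. This proves \eqref{AN}. \qed

\subsection{Proof of Theorem \ref{thm:step}}

The definition of $\tet$ was used only to obtain \eqref{max} and \eqref{normal}. The stepwise estimator satisfies \eqref{max} by construction, so it is consistent. When it lies in $\Theta$, both $\p_{\al}\tH_{1,n}$ and $\p_{\beta}\tH_{2,n}$ vanish at it, and hence so does every $W_{k}$. Thus \eqref{normal} holds as well. \qed

\end{document}
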